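\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\bR{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\dd{{\mathrm{d}}}
\def\PAdS{\mathrm{PAdS}}
\def\bp{{\mathbf p}}
\def\by{{\mathbf y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wavefront set of the ground state in AdS]{On the wavefront set of the
ground state of a scalar field in anti-de Sitter spacetime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dappiaggi and Ferreira on the
wavefront set of the ground state of a scalar field in the Poincar\'e patch
of anti-de Sitter spacetime. One argument covers every dimension, mass and
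Robin boundary condition in their statement. Null geodesics transversal to
the boundary are read off from the mode expansion, while those parallel to it
are controlled by a Lorentz boost and by the equal-time commutation relations.
No Hadamard parametrix and no propagation of singularities theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

In quantum field theory on a globally hyperbolic spacetime, the physical
states of a free field are recognized by the wavefront set of their two-point
function, which consists of positive frequency covectors joined by null
geodesics \cite{Rad}. In anti-de Sitter (AdS) spacetime light returns from the
conformal boundary in a finite time, and this criterion has to be modified.
Dappiaggi and Ferreira based their modification on the following result
\cite[Th.~4.19]{DF}. In the Poincar\'e patch $\PAdS_{d+1}$, $d\geq 2$, the
wavefront set of the ground state with Robin boundary conditions consists
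exactly of the positive frequency covectors joined by a direct or by a
reflected null geodesic.

Their proof starts from a hypergeometric expression for the two-point
function. For $d=2,3$ it uses the comparison with the Hadamard parametrix made
in \cite{DF16}, followed by Radzikowski's theorem. For $d>3$ it uses the
wavefront set of the causal propagator, obtained in turn from connection
formulae and from the globally hyperbolic theory. Pitelli \cite{Pitelli} later
observed that the hypergeometric expression agrees with the mode expansion
defining the ground state only for Dirichlet and Neumann conditions, since the
others break AdS invariance.

A second route is through propagation of singularities at the boundary. It was
developed by means of the b-calculus by Vasy \cite{Vasy} and Wrochna
\cite{Wrochna} for Dirichlet conditions, and by Gannot and Wrochna \cite{GW}
and Dappiaggi and Marta \cite{DM} for more general ones. It applies to
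asymptotically AdS spacetimes, at the price of positive commutator estimates
in adapted Sobolev spaces. For equations which are regular up to the boundary
one can use instead images and a Robin-to-Dirichlet map \cite{CDJS}, the
theorem of Melrose and Sj\"ostrand \cite{CDJ} or, in a special case, closed
formulae \cite{FPD}. In AdS such regularity holds only for the massless,
conformally coupled field.

In this paper we prove the theorem directly from the mode expansion. We sort
the covectors by their component $p$ along the boundary. If $p$ is timelike,
only Bessel functions of large argument matter, and the two-point function is
a sum of four oscillatory integrals. These give both inclusions at once. If
$p$ is null, all the modes contribute, and we do not estimate them. Instead, a
boost parallel to the boundary moves any such singularity to equal times,
where the commutation relations force the two points to coincide. The only
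tools are classical facts on Bessel functions, the basic properties of
wavefront sets in \cite[Ch.~8]{Hor}, and finite propagation speed away from
the boundary.

Several ingredients are borrowed. The mode expansion is that of \cite{DF16},
written in the Lorentz invariant form used in \cite{BBMS,DR}. The distinction
between transversal and grazing rays is standard in boundary value problems,
and Lorentz invariance is a textbook tool for the Minkowski vacuum
\cite[\S IX.10]{RS}. It is also well known that a positive frequency two-point
function is smooth wherever it is symmetric, see e.g.\ \cite{SVW}; this idea
appears in \cite[\S 4.4]{DF} as well. Our contribution is to combine them, by
means of the boost, so that no propagation theorem is needed.

The paper is organized as follows. Section~\ref{sec:geometry} describes the
null geodesics and Section~\ref{sec:field} the modes.
Section~\ref{sec:state} contains the proof: a locality lemma in
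subsection~\ref{sec:propagator} and the theorem in
subsection~\ref{sec:hadamard}. In subsection~\ref{sec:closed} we check that
the same proof applies to the hypergeometric kernels of \cite{DF}, so that
both readings of the original statement are covered.

\section{The Poincar\'e domain and its null geodesics}
\label{sec:geometry}

Let $d\geq2$ and let $\mathring{\bH}^{d+1}\doteq\bR^d\times(0,\infty)$, with
points $x=(\underline{x},z)$ and Minkowski metric $\eta$. The Poincar\'e
domain $\PAdS_{d+1}$ is this manifold with the metric $z^{-2}\eta$. We
identify vectors and covectors through $\eta$. For $p=(p^0,\bp)$ and
$y=(y^0,\by)$ in $\bR^d$ we set
\[
p\cdot y\doteq-p^0y^0+\bp\cdot\by\,,\qquad
V_+\doteq\{p^0>|\bp|\}\,,\qquad
q=q(p)\doteq\sqrt{-p\cdot p}\quad(p\in V_+)\,.
\]
The symbol $|p|$ denotes the Euclidean norm, and $\langle p\rangle\doteq1+|p|$.

Let $\iota(\underline{x},z)\doteq(\underline{x},-z)$. The set appearing in
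\cite[Th.~4.19]{DF} is the following.

\begin{definition}\label{def:Lambda}
We call $\Lambda$ the set of
$(x,k;x',k')\in T^*(\mathring{\bH}^{d+1}\times\mathring{\bH}^{d+1})$ such that
$k\neq0$ is null and future directed, and either
\[
k'=-k\,,\quad x-x'\in\bR\,k\,,\qquad\text{or}\qquad
k'=-\iota k\,,\quad \iota x-x'\in\bR\,\iota k\,.
\]
\end{definition}

In both cases $k=(p,\zeta)$ and $k'=(-p,\zeta')$, and the conditions involve
$\underline{x},\underline{x}'$ only through
$y\doteq\underline{x}-\underline{x}'$. We may therefore regard $\Lambda$ as a
set of points $(y,z,z';p,\zeta,\zeta')$. Its part with $\zeta\neq0$ is the
union of four disjoint \emph{transversal} sets,
\begin{equation}\label{eq:transversal}
\Lambda_{\sigma\sigma'}\doteq\Big\{(y,z,z';p,\sigma q,\sigma'q)\;\Big|\;
p\in V_+\,,\ y=(\sigma z+\sigma'z')\,\frac pq\Big\}\,,\qquad
\sigma,\sigma'=\pm1\,.
\end{equation}
The geodesic is direct if $\sigma'=-\sigma$ and reflected if $\sigma'=\sigma$.
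The part with $\zeta=0$ is the \emph{grazing} set
\begin{equation}\label{eq:grazing}
\Lambda_0\doteq\big\{(sp,z,z;p,0,0)\;\big|\;
p\in\partial V_+\setminus\{0\}\,,\ s\in\bR\,,\ z>0\big\}\,.
\end{equation}

\begin{remark}\label{rem:closure}
The set $\Lambda_0$ lies in the closure of $\Lambda_{+-}$. Indeed, take
$p_n\in V_+$ tending to $p$, so that $q_n\doteq q(p_n)\to0$, and consider
$(sp_n,z,z-sq_n;p_n,q_n,-q_n)$.
\end{remark}

\section{Massive scalar field and its modes}
\label{sec:field}

\subsection{Klein-Gordon equation and boundary conditions}

After multiplying the field by $z^{\frac{1-d}2}$, the Klein-Gordon equation in
$\PAdS_{d+1}$ becomes
\begin{equation}\label{eq:KG}
(\Box-L_z)\Phi=0\,,\qquad
L_z\doteq-\partial_z^2+\frac{\nu^2-\frac14}{z^2}\,.
\end{equation}
Here $\Box$ is the wave operator of $\bR^d$, and $\nu$ is fixed by the mass
and by the coupling to curvature. Boundary conditions are labelled by an angle
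$\alpha$ as in \cite{DF}, and we assume that
\begin{equation}\label{eq:range}
\alpha=\pi\ \text{ and }\ \nu\geq0\,,\qquad\text{or}\qquad
\alpha\in[\tfrac\pi2,\pi)\ \text{ and }\ \nu\in(0,1)\,.
\end{equation}
This is the range of \cite[Th.~4.19]{DF}, with the case $\alpha=\pi$, $\nu=0$
added. The values $\alpha=\pi$ and $\alpha=\frac\pi2$ are the Dirichlet and
the Neumann condition. The normalized solutions of $L_z\varphi=q^2\varphi$,
$q>0$, which obey the boundary condition are
\begin{equation}\label{eq:modes}
\varphi_q(z)=\sqrt{qz}\;
\frac{\cos(\alpha)J_\nu(qz)-\sin(\alpha)\,q^{2\nu}J_{-\nu}(qz)}
{|\cos(\alpha)-\sin(\alpha)\,e^{i\pi\nu}q^{2\nu}|}\,.
\end{equation}
We set $\rho_\alpha(q,z,z')\doteq\varphi_q(z)\varphi_q(z')$. The ground state
is built on the classical completeness relation
$\int_0^\infty\rho_\alpha\,\dd q=\delta(z-z')$, see \cite[\S 4.11]{Tit}. For
$\alpha=\pi$ and $\alpha=\frac\pi2$ this is Hankel's inversion formula.

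\subsection{Structural properties of the modes}

We isolate all that will be used about $\rho_\alpha$. Throughout the paper,
estimates are locally uniform in $z,z'>0$.

\begin{definition}\label{def:admissible}
A real, smooth function $\rho(q,z,z')$ on $(0,\infty)^3$, symmetric in $z,z'$,
is an \emph{admissible density} if the following hold.
\begin{itemize}
\item[(A)] $L_z\rho=L_{z'}\rho=q^2\rho$ and
$\int_0^\infty\rho\,\dd q=\delta(z-z')$.
\item[(B)] For some $\mu\in[0,1)$, $\rho$ and all its derivatives in $z,z'$
are $O(q^{1-2\mu})$ as $q\to0$.
\item[(C)] For $q\geq1$,
\[
\rho=\sum_{\sigma,\sigma'=\pm1}a_{\sigma\sigma'}(q,z,z')\,
e^{iq(\sigma z+\sigma'z')}\,.
\]
Each $a_{\sigma\sigma'}$ tends to a nonzero constant as $q\to\infty$ and is a
symbol of order $0$, that is, it stays bounded under any number of
applications of $q\partial_q$, $\partial_z$, $\partial_{z'}$.
\end{itemize}
\end{definition}

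\begin{lemma}\label{lem:modes}
In the range \eqref{eq:range}, $\rho_\alpha$ is admissible.
\end{lemma}

\begin{proof}
Property (A) was recalled above. On the positive axis
$J_\nu=\operatorname{Re}H^{(1)}_\nu$ and
$J_{-\nu}=\operatorname{Re}(e^{i\pi\nu}H^{(1)}_\nu)$. Hence
$\varphi_q(z)=\sqrt{qz}\,\operatorname{Re}\big(\theta(q)H^{(1)}_\nu(qz)\big)$,
where $\theta=-1$ if $\alpha=\pi$ and otherwise
\[
\theta(q)=\frac{q^{-2\nu}\cot(\alpha)-e^{i\pi\nu}}
{|q^{-2\nu}\cot(\alpha)-e^{i\pi\nu}|}\,.
\]
Since $|\theta|=1$, the power series of $J_{\pm\nu}$ give (B), with $\mu=0$ if
$\alpha=\pi$ and $\mu=\nu$ otherwise. In the latter case
$e^{i\pi\nu}\notin\bR$, so $\theta$ is a smooth function of
$q^{-2\nu}\in[0,\infty)$, with $\theta(\infty)=-e^{i\pi\nu}$. Hankel's
integral \cite[\S 7.2]{Wat} reads $\sqrt r\,H^{(1)}_\nu(r)=e^{ir}h(r)$, where
\[
h(r)=\sqrt{\frac2\pi}\;\frac{e^{-i\pi(2\nu+1)/4}}{\Gamma(\nu+\frac12)}
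\int_0^\infty e^{-s}s^{\nu-\frac12}
\Big(1+\frac{is}{2r}\Big)^{\nu-\frac12}\dd s
\]
is a smooth function of $1/r\in[0,\infty)$ and $h(\infty)\neq0$. Thus
\begin{equation}\label{eq:A}
\varphi_q(z)=A\,e^{iqz}+\overline{A}\,e^{-iqz}\,,\qquad
A(q,z)\doteq\tfrac12\,\theta(q)\,h(qz)\,,
\end{equation}
where $A$ is a symbol of order $0$ with a nonzero constant limit. This
gives (C).
\end{proof}

\section{Singular structure of the ground state}
\label{sec:state}

\subsection{Two-point function and causal propagator}
\label{sec:propagator}

To an admissible density we associate the distribution
\begin{equation}\label{eq:W}
W(y,z,z')\doteq\frac1{2(2\pi)^{d-1}}\int_{V_+}e^{ip\cdot y}\,
\rho(q,z,z')\,\frac{\dd p}{q}\,.
\end{equation}
It is the Fourier transform in $p$ of a tempered, locally integrable function.
Indeed $|\rho/q|\leq C(1+q^{-2\mu})$ by (B) and (C), while
$q^{-2\mu}\leq(p^0-|\bp|)^{-\mu}|\bp|^{-\mu}$ with $\mu<1$. Clearly $W$ is
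invariant under proper orthochronous Lorentz transformations of $y$, and (A)
gives
\begin{equation}\label{eq:bisolution}
(\Box-L_z)W=(\Box-L_{z'})W=0\,.
\end{equation}

Since $\dd p/q=\dd\bp\,\dd q/p^0$, for $\rho=\rho_\alpha$ formula \eqref{eq:W}
is the sum over positive frequency modes which defines the \emph{ground state}
\cite{DF16}. Denoting it by $W_\alpha$, the two-point functions in
$\mathring{\bH}^{d+1}$ and in $\PAdS_{d+1}$ are
\begin{equation}\label{eq:omega}
\omega^{\bH}_{\alpha,2}(x,x')=W_\alpha(\underline{x}-\underline{x}',z,z')\,,
\qquad
\omega_{\alpha,2}=(zz')^{\frac{d-1}2}\,\omega^{\bH}_{\alpha,2}\,.
\end{equation}

Exchanging the two points turns $W$ into $\overline W$. The \emph{causal
propagator} $G$, defined by $iG=W-\overline W$, is therefore
\begin{equation}\label{eq:G}
G=-\int_{\bR^{d-1}}\frac{\dd\bp}{(2\pi)^{d-1}}\int_0^\infty\dd q\;
e^{i\bp\cdot\by}\,\frac{\sin(p^0y^0)}{p^0}\,\rho(q,z,z')\,,\qquad
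p^0=\sqrt{|\bp|^2+q^2}\,.
\end{equation}
We need causality only for short times, when the boundary plays no role.

\begin{lemma}\label{lem:local}
If $z_0\neq z_0'$, then $W$ is real in a neighbourhood of $(0,z_0,z_0')$.
\end{lemma}

\begin{proof}
Let $4\epsilon\doteq\min(z_0,|z_0-z_0'|)$. Integrate \eqref{eq:G} in $z'$
against $f\in C_0^\infty(0,\infty)$, supported within $\epsilon$ of $z_0'$,
and convolve it in $\by$ with $g\in C_0^\infty(\bR^{d-1})$. Call the result
$v(y,z)$. We have $q^{2N}\int\rho f\,\dd z'=\int\rho\,L_{z'}^Nf\,\dd z'$ for
every $N$. Hence $\int\rho f\,\dd z'$ and its $z$-derivatives decrease rapidly
as $q\to\infty$ by (C), and they are integrable at $q=0$ by (B). So $v$ is a
smooth solution of \eqref{eq:KG} and, by (A), its Cauchy data at $y^0=0$ are
$\big(0,-g(\by)f(z)\big)$.

These data vanish on the slab $|z-z_0|\leq2\epsilon$, where the potential in
\eqref{eq:KG} is smooth and bounded. By finite propagation speed, $v=0$ for
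$|y^0|+|z-z_0|<2\epsilon$. As $f$ and $g$ are arbitrary, $G$ vanishes near
$(0,z_0,z_0')$.
\end{proof}

\subsection{Hadamard property}
\label{sec:hadamard}

We use three standard facts about the wavefront set of a distribution $U$.
\begin{itemize}
\item[(W1)] It is closed, conic and covariant under diffeomorphisms. Over an
open set where $U$ is real, it is invariant under a change of sign of the
covector \cite[\S\S 8.1--8.2]{Hor}.
\item[(W2)] If $QU=0$ for a differential operator $Q$ with smooth
coefficients, the principal symbol of $Q$ vanishes on $WF(U)$
\cite[Th.~8.3.1]{Hor}.
\item[(W3)] Let $U(X)=\int e^{i\phi(X,p)}b(X,p)\,\dd p$. Suppose that $\phi$
is real, smooth, homogeneous of degree one in $p$ and without critical points
on an open cone, and that $b$ is a symbol supported in a closed subcone. Then
$WF(U)\subseteq\{(X,\partial_X\phi)\,|\,\partial_p\phi=0\}$
\cite[Th.~8.1.9]{Hor}.
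\end{itemize}

Consider now $U=\int e^{ip\cdot y}B(p,z,z')\,\dd p$, where
$\langle p\rangle^{-M}B$ is integrable in $p$ for some $M$, locally uniformly
in $z,z'$. For a test function $\chi(y,z,z')$, put
$\check\chi(r,z,z')\doteq\int e^{ir\cdot y}\chi\,\dd y$, which decreases
rapidly in $r\in\bR^d$. Then
\begin{equation}\label{eq:FT}
\widehat{\chi U}(p,\zeta,\zeta')=\int e^{-i(\zeta z+\zeta'z')}\,
\check\chi(r,z,z')\,B(p+r,z,z')\,\dd r\,\dd z\,\dd z'\,.
\end{equation}

\begin{lemma}\label{lem:support}
If $B$ vanishes for all large $p$ in a conic neighbourhood of $p_*\neq0$, then
$WF(U)$ has no point with $p=p_*$.
\end{lemma}

\begin{proof}
For large $p$ in a smaller cone, $B(p+r,z,z')\neq0$ implies
$|r|\geq c\,(|p|+|p+r|)$ with $c>0$. Hence \eqref{eq:FT} decreases rapidly in
$|p|$, uniformly in $\zeta,\zeta'$. This suffices, because
$|\zeta|+|\zeta'|\leq C|p|$ in a conic neighbourhood of any covector with
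$p=p_*$.
\end{proof}

\begin{theorem}[Wavefront set of the ground state]\label{th:main}
For every admissible density, $WF(W)=\Lambda$. In particular, for all
$d\geq2$ and all $\nu,\alpha$ as in \eqref{eq:range},
\[
WF(\omega_{\alpha,2})=WF(\omega^{\bH}_{\alpha,2})=\Lambda\,.
\]
\end{theorem}

\begin{proof}
The second statement follows from the first, from Lemma~\ref{lem:modes} and
from \eqref{eq:omega}, since $(zz')^{\frac{d-1}2}$ is smooth and positive.

At a point $(y,z,z';p,\zeta,\zeta')$ of $WF(W)$, \eqref{eq:bisolution} and
(W2) give $\zeta^2=\zeta'^2=-p\cdot p$. Thus $p\neq0$, and
Lemma~\ref{lem:support} yields
\begin{equation}\label{eq:positive}
p\in\overline{V_+}\setminus\{0\}\quad\text{on }WF(W)\,.
\end{equation}
There remain two cases.

\vskip .2cm

\noindent{\em 1. Timelike $p$.} Fix $p_*\in V_+$, normalized by $q(p_*)=1$.
Let $\beta(p)$ be a smooth cut-off, homogeneous of degree zero for large $p$,
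and equal to $1$ for large $p$ in a conic neighbourhood of $p_*$. We take it
supported in $\{p\in V_+\,|\,q\geq\max(1,c|p|)\}$ for some $c>0$. By
Lemma~\ref{lem:support}, inserting $\beta$ in \eqref{eq:W} does not change the
part of the wavefront set with $p=p_*$. By (C), the result is a nonzero
multiple of the sum of the four integrals
\[
U_{\sigma\sigma'}\doteq\int e^{i(p\cdot y+\ell q)}\,b\;\dd p\,,\qquad
\ell\doteq\sigma z+\sigma'z'\,,\qquad
b\doteq\frac{\beta\,a_{\sigma\sigma'}}{q}\,.
\]
On the support of $\beta$, $q$ is comparable with $|p|$, so $b$ is a symbol of
order $-1$ in $p$. The phase is stationary in $p$ exactly when $y=\ell p/q$.
Hence (W3) gives $WF(U_{\sigma\sigma'})\subseteq\Lambda_{\sigma\sigma'}$.

Conversely, take a point of $\Lambda_{\sigma\sigma'}$ with $p=p_*$, and any
test function $\chi\geq0$ which is positive at its base point. By
\eqref{eq:FT},
\[
\lambda\,\widehat{\chi U_{\sigma\sigma'}}
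(\lambda p_*,\lambda\sigma,\lambda\sigma')
=\int\check\chi(r,z,z')\,e^{i\ell\,[q(\lambda p_*+r)-\lambda]}\,
\lambda\,b(\lambda p_*+r,z,z')\,\dd r\,\dd z\,\dd z'\,.
\]
As $\lambda\to\infty$, the square bracket tends to $-p_*\cdot r$. The factor
$\lambda b$ tends to the nonzero limit $a_\infty$ of $a_{\sigma\sigma'}$, and
it is bounded by
$C\lambda\langle\lambda p_*+r\rangle^{-1}\leq C'\langle r\rangle$. By
dominated convergence and Fourier inversion, the integral tends to
\[
(2\pi)^d\,a_\infty\int\chi(\ell p_*,z,z')\,\dd z\,\dd z'\neq0\,.
\]
The support of $\chi$ can be arbitrarily small, so the chosen point lies in
$WF(U_{\sigma\sigma'})$. The four sets $\Lambda_{\sigma\sigma'}$ are disjoint,
hence no cancellation occurs in the sum. Thus $WF(W)$ and $\Lambda$ agree for
$p\in V_+$.

\vskip .2cm

\noindent{\em 2. Null $p$.} Since $WF(W)$ is closed, it contains $\Lambda_0$
by the first case and Remark~\ref{rem:closure}.

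Conversely, a point of $WF(W)$ with $p$ null has the form $(y,z,z';p,0,0)$.
The Lorentz generators $y_i\partial_j-y_j\partial_i$, $0\leq i,j\leq d-1$,
annihilate $W$. By (W2), $y_ip_j=y_jp_i$, that is, $y=sp$ for some $s\in\bR$.
It remains to prove that $z=z'$.

For each $\lambda>0$ there is a boost along $\bp$ which maps $p$ to
$\lambda p$, and hence $y$ to $\lambda y$. As $WF(W)$ is Lorentz invariant and
conic, it contains $(\lambda y,z,z';p,0,0)$. Letting $\lambda\to0$, we obtain
\[
(0,z,z';p,0,0)\in WF(W)\,.
\]
If $z\neq z'$, Lemma~\ref{lem:local} and (W1) imply that $(0,z,z';-p,0,0)$
lies in $WF(W)$ too, contradicting \eqref{eq:positive}. Hence $z=z'$, and the
original point belongs to $\Lambda_0$.
\end{proof}

The wavefront set of the causal propagator, which is an input of the proof in
\cite{DF}, is here a consequence.

\begin{corollary}
Let $-\Lambda$ be obtained from $\Lambda$ by changing the sign of the
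covectors. Then $WF(G)=\Lambda\cup(-\Lambda)$.
\end{corollary}

\begin{proof}
The two terms of $iG=W-\overline W$ have the disjoint wavefront sets $\Lambda$
and $-\Lambda$.
\end{proof}

\subsection{The hypergeometric kernels}
\label{sec:closed}

The proof for the ground state is complete. In \cite{DF}, however, its
two-point function is written as a real multiple of
\begin{equation}\label{eq:DFkernel}
\cos(\alpha)\,K_\nu+\sin(\alpha)\,K_{-\nu}\,,\qquad
K_\kappa\doteq u^{-\frac d2-\kappa}\,
\frac{F\big(\frac d2+\kappa,\frac12+\kappa;1+2\kappa;u^{-1}\big)}
{\Gamma(1+2\kappa)}\,.
\end{equation}
Here $u=\frac{y\cdot y+(z+z')^2}{4zz'}$, with the usual prescription
$y^0\to y^0-i0$. For $\frac\pi2<\alpha<\pi$ this is a different distribution
from \eqref{eq:omega} \cite{Pitelli}. To apply Theorem~\ref{th:main} to it, we
recall the known mode expansion of $K_\kappa$, cf.\ \cite{BBMS,DF16}, with a
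derivation for completeness.

\begin{lemma}\label{lem:closed}
For $\kappa>-1$, let $W^{(\kappa)}$ be given by \eqref{eq:W} with
$\rho=q\sqrt{zz'}J_\kappa(qz)J_\kappa(qz')$, so that $W^{(\nu)}=W_\pi$ and
$W^{(-\nu)}=W_{\pi/2}$. Then
\[
K_\kappa=\frac{2^{d+1}\pi^{\frac{d+1}2}}
{\Gamma(\frac d2+\kappa)\,\Gamma(\frac12+\kappa)}\,
(zz')^{\frac{d-1}2}\,W^{(\kappa)}\,.
\]
\end{lemma}

\begin{proof}
For $\kappa=-\frac12$, where $F/\Gamma$ is defined by continuity, both sides
vanish. Let $\kappa\neq-\frac12$. Both sides are boundary values of functions
holomorphic in $\operatorname{Im}y^0<0$, where $u\notin(-\infty,1]$. We may
thus take $y^0=-i\tau$ with $\tau>0$, so that $u>1$. Insert in \eqref{eq:W}
\[
\frac{e^{-p^0\tau}}{2p^0}=\int_0^\infty
e^{-\frac{\tau^2}{4s}-s(|\bp|^2+q^2)}\,\frac{\dd s}{\sqrt{4\pi s}}\,.
\]
The integral in $\bp$ is Gaussian, and the one in $q$ is Weber's
\cite[\S 13.31]{Wat},
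\[
\int_0^\infty e^{-sq^2}J_\kappa(qz)J_\kappa(qz')\,q\,\dd q
=\frac1{2s}\,e^{-\frac{z^2+z'^2}{4s}}I_\kappa\Big(\frac{zz'}{2s}\Big)\,.
\]
With $w=zz'/s$ we obtain
\[
(zz')^{\frac{d-1}2}W^{(\kappa)}=\frac1{2(4\pi)^{\frac d2}}
\int_0^\infty w^{\frac d2-1}e^{-uw}\,e^{\frac w2}
I_\kappa\big(\tfrac w2\big)\,\dd w\,.
\]
It remains to integrate term by term Kummer's series \cite[Eq.~10.39.5]{DLMF},
\[
e^{\frac w2}I_\kappa\big(\tfrac w2\big)=\frac1{\sqrt\pi}\sum_{n\geq0}
\frac{\Gamma(\frac12+\kappa+n)}{\Gamma(1+2\kappa+n)}\,
\frac{w^{\kappa+n}}{n!}\,.\qedhere
\]
\end{proof}

For $\alpha=\pi$, \eqref{eq:DFkernel} is therefore a nonzero multiple of
$\omega_{\pi,2}$. In the other cases it is a real linear combination of
$\omega_{\pi,2}$ and $\omega_{\pi/2,2}$.

\begin{corollary}\label{cor:closed}
Let $\nu\in(0,1)$ and let $c_{\rm D},c_{\rm N}\in\bR$ satisfy
$c_{\rm D}+c_{\rm N}\neq0$. If $\nu=\frac12$, assume also
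$c_{\rm D}\neq c_{\rm N}$. Then
$WF(c_{\rm D}\,\omega_{\pi,2}+c_{\rm N}\,\omega_{\pi/2,2})=\Lambda$.
\end{corollary}

\begin{proof}
We may assume $c_{\rm D}+c_{\rm N}=1$. Then
$c_{\rm D}\rho_\pi+c_{\rm N}\rho_{\pi/2}$ inherits (A), (B) and the symbol
estimates in (C). By \eqref{eq:A}, the limits in (C) are those of $\rho_\pi$,
multiplied by $1$ if $\sigma'=-\sigma$ and by
$c_{\rm D}+c_{\rm N}e^{2\pi i\sigma\nu}\neq0$ if $\sigma'=\sigma$. The density
is thus admissible, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
These hypotheses exclude no state of the form \eqref{eq:DFkernel}. By
\eqref{eq:G}, $c_{\rm D}+c_{\rm N}$ is the factor in front of the equal-time
commutator, so it equals $1$ for the two-point function of a state. For
$\nu=\frac12$, formula \eqref{eq:DFkernel} as written has $c_{\rm N}=0$. If
its two summands are normalized canonically, then $(c_{\rm D},c_{\rm N})$ is
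proportional to $(\cos\alpha,\sin\alpha)$. Either way
$c_{\rm D}c_{\rm N}\leq0$ for $\alpha\in[\frac\pi2,\pi]$, and so
$c_{\rm D}\neq c_{\rm N}$.
\end{remark}

\section{Conclusions}

The wavefront set of the ground state in $\PAdS_{d+1}$ is fixed by the high
frequency form of the modes, by their completeness and by the Lorentz group of
the boundary. At high frequency the boundary condition enters only through the
phase $\theta$ in \eqref{eq:A}, which explains why the result does not depend
on it. The full AdS group is never used, but the exact Poincar\'e symmetry
along the boundary is essential. For general asymptotically AdS spacetimes our
argument does not replace the methods of \cite{Vasy,Wrochna,GW,DM}.

\end{document}
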